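\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qu}{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eqv}{\longleftrightarrow}

\begin{document}
\begin{center}
{\Large\bf Graph Powers and Frozen Homomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Hajiabolhassan and
Taherkhani that the fractional powers of a non-bipartite graph increase
strictly with the exponent in the homomorphism order. The proof compares two
consecutive odd powers of one graph and uses a shortest walk to recolor a
single vertex. The same step shows that even the fractional chromatic number
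increases strictly. We also include brief proofs of their theorems on
duality, colorful graphs and the circular chromatic number.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite and, apart from the powers defined below,
have no loops. A {\it homomorphism} from $G$ to $H$ is a map from $V(G)$ to
$V(H)$ that carries edges to edges, and $G\lra H$ says that one exists. We
write $G\eqv H$ when there are homomorphisms in both directions, and $G<H$
when there is one from $G$ to $H$ but none back (see \cite{HN} for
background). A homomorphism is {\it frozen} if no other homomorphism between
the same graphs differs from it at exactly one vertex \cite{BLMNS}. The length
of a shortest odd cycle of $G$ is $og(G)$. The letters $a,b,c,d$ always denote
odd positive integers.

The {\it power} $G^k$ has the same vertices as $G$, and its edges join the
ends of the walks of length $k$ in $G$. The {\it subdivision} $G^{1/b}$ has a
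path of length $b$ in place of each edge of $G$. The {\it fractional power}
$G^{a/b}$ is the graph $(G^{1/b})^a$. Our main subject is the following
density theorem. (Statement numbers in \cite{HT} refer to the arXiv version.)

\begin{alphthm}[{\cite[Theorem 2]{HT}}]\label{A}
If $G$ is not bipartite and $\frac ab<\frac cd<og(G)$, then $G^{a/b}<G^{c/d}$.
\end{alphthm}

The proof in \cite{HT} has two stages. The first treats the case
$\frac ab=1$. It passes to a core, puts coordinates on the subdivided edges,
determines the images of their vertices by induction, and ends with two cases,
a triangle or an induced path. The second stage applies this special case to
the graph $G^{c/d}$. For that it needs the composition rule
$(G^{\alpha})^{\beta}\lra G^{\alpha\beta}$, which is derived in turn from the
adjunction between subdivisions and powers. Fractional powers were studied
further in \cite{FT,HT2,WR}, and the survey \cite{FT} records the non-strict
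half of Theorem~\ref{A}. We know of no other proof of strictness.

We keep two ideas from \cite{HT}: cancelling a common factor in the exponent,
and playing the minimality of a core against a vertex that is adjacent to all
neighbors of another. The new point is that the subdivided edges can be
ignored. Over a common denominator, the two graphs are ordinary powers of one
graph $X$, and a shortest-walk argument separates $X^k$ from $X^{k+2}$ for an
arbitrary non-bipartite $X$. The coordinates, the case distinction and the
entire second stage, with the lemmas behind it, are then unnecessary.

The other general result of \cite{HT} on fractional powers concerns the
following construction. Let $N_i(v)$ be the set of ends of the walks of length
$i$ that start at $v$. Write $A\bowtie B$ if $uv$ is an edge whenever $u\in A$
and $v\in B$.

\begin{defin}[\cite{HT}]\label{neg}
Let $a=2r+1$. The vertices of $H^{-1/a}$ are the tuples $(A_0,\ldots,A_r)$ of
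non-empty subsets of $V(H)$ such that $A_0$ is a singleton $\{v\}$ and
$A_i\subseteq N_i(v)$ for all $i$. Such a tuple is adjacent to
$(B_0,\ldots,B_r)$ when
\begin{enumerate}
\item[(i)] $A_i\subseteq B_{i+1}$ and $B_i\subseteq A_{i+1}$ for
$0\le i<r$, and
\item[(ii)] $A_i\bowtie B_i$ for $0\le i\le r$.
\end{enumerate}
Finally, $H^{-b/a}$ stands for $(H^{-1/a})^b$.
\end{defin}

\begin{alphthm}[{\cite[Theorem 1]{HT}}]\label{B}
For $1\le\frac ab<og(G)$, the statements $G^{a/b}\lra H$ and
$G\lra H^{-b/a}$ are equivalent.
\end{alphthm}

Here it is understood that $G$ or $H$ has an edge, since otherwise $H^{-1/a}$
may have no vertices. The case $a=3$, $b=1$ is in Tardif \cite{TA}, to whom
\cite{HT} also credits the whole case $b=1$. A version for Kneser graphs is in
\cite{HH}.

The plan is the following. In Section 2 we prove Theorem~\ref{A} from the
definitions, strengthen it to the fractional chromatic number, and then prove
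Theorem~\ref{B}. In Section 3 we apply our recoloring lemma to power
thickness. In Section 4 we give a direct derivation of the description of the
circular chromatic number found in \cite{HT}. Section 5 contains a remark and
a question. The complete proof of Theorem~\ref{A} consists of
Lemma~\ref{cancel}, Lemma~\ref{recolor} and Theorem~\ref{main}.

\section{Fractional Powers}
We use a few immediate facts without comment. A walk can go back and forth on
its last edge, so $X^k\subseteq X^{k+2}$ for $k\ge1$. Also $(X^k)^l=X^{kl}$,
and a homomorphism $X\lra Z$ is a homomorphism $X^k\lra Z^k$. For odd $k$, the
graph $X^k$ is loopless exactly when $k<og(X)$. Lastly,
$og(G^{1/b})=b\cdot og(G)$.

The first lemma provides common denominators. It is stated without proof
in \cite{HT}.

\begin{lem}\label{cancel}
For every graph $G$ and odd $n\ge1$, we have $G^{an/bn}\eqv G^{a/b}$.
\end{lem}
\begin{proof}
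Put $Z=G^{1/b}$ and $S=Z^{1/n}$. It is enough to prove $S^n\eqv Z$ and take
$a$th powers. Clearly $Z\subseteq S^n$. For the other direction, let $\rho$
fix the vertices of $Z$, and send each inner vertex of a subdivided edge to
the end that is an even number of steps away along that path. A walk of length
$n$ from $x$ to $y$ in $S$ extends to an odd walk of length less than $3n$
from $\rho(x)$ to $\rho(y)$. A shortest odd walk between these two vertices
never reverses a step, so it consists of whole subdivided edges. Its length is
an odd multiple of $n$ below $3n$, hence $n$. Thus $\rho(x)\rho(y)\in E(Z)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{recolor}
Let $k\ge1$, let $Y$ be a subgraph of $X^k$, and let $f$ be a homomorphism
from $X^{k+2}$ to a loopless graph $H$. Suppose that $f$ takes different
values at the ends of some even walk in $Y$. Then the homomorphism
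$f|_Y:Y\lra H$ is not frozen.
\end{lem}

The hypothesis on $f$ holds whenever $Y$ is not bipartite: delete one edge
from an odd cycle of $Y$.

\begin{proof}
Choose a shortest even walk $W$ in $X$ that starts at a vertex $y\in V(Y)$ and
ends at a vertex $z\in V(X)$ with $f(z)\ne f(y)$. There is one, because an
even walk in $Y$ expands to an even walk in $X$. Let $\ell\ge2$ be its length.

Let $y'$ be any neighbor of $y$ in $Y$. Walk in $X$ from $y'$ to $y$ in $k$
steps, and continue along $W$ to $z$. Let $z'$ be the vertex reached after the
first $\ell-2$ of these $k+\ell$ steps. The same walk is then divided in two
ways:
\[
y'\xrightarrow{\quad k\quad}y\xrightarrow{\quad \ell\quad}z,
\qquad\qquad
y'\xrightarrow{\ \ \ell-2\ \ }z'\xrightarrow{\ \ k+2\ \ }z.
\]
By the minimality of $\ell$ we have $f(z')=f(y')$. Since $z'z$ is an edge of
$X^{k+2}$, it follows that $f(z)$ is adjacent to $f(y')$. This holds for every
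$y'$, so changing the value at $y$ from $f(y)$ to $f(z)$ gives another
homomorphism from $Y$ to $H$.
\end{proof}

We can now prove Theorem~\ref{A}. Only the smaller exponent has to lie below
the odd girth.

\begin{thm}\label{main}
Let $G$ be non-bipartite. If $\frac ab<\frac cd$ and $\frac ab<og(G)$, then
$G^{a/b}<G^{c/d}$.
\end{thm}
\begin{proof}
Put $X=G^{1/bd}$ and $k=ad$. Then $X$ is not bipartite and $X^k$ is loopless.
As $k<bc$ and both numbers are odd, Lemma~\ref{cancel} gives
\begin{equation}\label{chain}
G^{a/b}\eqv X^k\subseteq X^{k+2}\subseteq X^{bc}\eqv G^{c/d}.
\end{equation}
It remains to rule out $X^{k+2}\lra X^k$. If this holds, choose a subgraph $Y$
of $X^k$ with the fewest vertices for which there is a homomorphism
$f:X^{k+2}\lra Y$. Every homomorphism $g:Y\lra Y$ permutes $V(Y)$, since
otherwise $g\circ f$ would map into a subgraph with fewer vertices. Also, $Y$
is not bipartite, because $X\lra Y$. So Lemma~\ref{recolor}, with $H=Y$,
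yields two permutations of $V(Y)$ that differ at exactly one point. This is
impossible.
\end{proof}

Lemma~\ref{recolor} also gives a numerical strengthening, which we have not
found in the literature. The {\it Kneser graph} $KG(m,n)$, where $m\ge2n$, is
the disjointness graph of the $n$-subsets of an $m$-set. For a graph $F$ with
an edge, the {\it fractional chromatic number} $\chi_f(F)$ is the least
$\frac mn$ such that $F\lra KG(m,n)$. This minimum is attained. By linear
programming duality, it equals the largest total weight of a non-negative
weighting of $V(F)$ in which every independent set weighs at most $1$
\cite{SU}. An upper bound for $\chi_f(G^{1/b})$ in terms of $\chi_f(G)$ is
given in \cite{HT2}.

\begin{thm}\label{frac}
If $G$ is not bipartite and $\frac ab<\frac cd<og(G)$, then
$\chi_f(G^{a/b})<\chi_f(G^{c/d})$.
\end{thm}
\begin{proof}
Otherwise, by (\ref{chain}), there is a homomorphism $f:X^{k+2}\lra KG(m,n)$
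with $\frac mn=\chi_f(X^k)$. Here $\frac mn>2$, as $KG(2n,n)$ is bipartite.
Take an optimal weighting $w$ of $X^k$, and let $Y$ be the subgraph induced by
the vertices of positive weight. Its weight exceeds $2$, so $Y$ is not
bipartite. By Lemma~\ref{recolor}, some $g:Y\lra KG(m,n)$ differs from $f|_Y$
at exactly one vertex. For each of the $m$ elements $i$, the set
$\{v\in V(Y): i\in f(v)\cup g(v)\}$ is therefore independent. Adding the
weights of these sets gives the contradiction
\[
m\ \ge\sum_{v\in V(Y)}w(v)\,|f(v)\cup g(v)|\ >\ n\sum_{v\in V(Y)}w(v)=m.
\qedhere
\]
\end{proof}

We turn to Theorem~\ref{B}. Mapping a path of length $b$ into a graph $K$
means choosing a walk of length $b$ in $K$. Hence, with loops permitted in
powers as in \cite{FT,WR}, we have the familiar equivalence
\begin{equation}\label{adj}
G^{1/b}\lra K\quad\Longleftrightarrow\quad G\lra K^b.
\end{equation}
The maps in the next proof are those of \cite{HT}. The only saving is that
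both implications come from one observation, namely that condition (i) has a
least solution. No restriction on the exponent is needed.

\begin{thm}\label{dual}
Suppose that $G$ or $H$ has an edge. Then, for all odd $a$ and $b$, the
statements $G^{a/b}\lra H$ and $G\lra H^{-b/a}$ are equivalent.
\end{thm}
\begin{proof}
If only $H$ has an edge, both statements hold. Otherwise we may delete the
isolated vertices of $G$. Put $X=G^{1/b}$ and $a=2r+1$. By (\ref{adj}), the
second statement says that $X\lra H^{-1/a}$. We determine the maps
$g:V(X)\to V(H)$ for which there is such a homomorphism
$x\mapsto(A_0(x),\ldots,A_r(x))$ with $A_0(x)=\{g(x)\}$.

By induction on $i$, condition (i) forces $A_i(x)\supseteq g(N_i(x))$. The
non-empty sets $g(N_i(x))$ themselves satisfy (i), and the other requirements
of Definition~\ref{neg} pass to non-empty subsets. So we may take
$A_i(x)=g(N_i(x))$. Condition (ii) now says that $g$ sends the ends of every
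odd walk of length at most $a$ to adjacent vertices, as one sees by looking at
the middle edge of the walk. In other words, it says that $g$ is a
homomorphism $X^a\lra H$. In that case $g$ preserves walks of $X$, so the last
requirement, $g(N_i(x))\subseteq N_i(g(x))$, holds automatically.
\end{proof}

\section{Power Thickness}
Lemma~\ref{recolor} also replaces the separate induction and case analysis
used for \cite[Theorem 4]{HT}.

\begin{defin}[\cite{HH,HT}]
The {\it power thickness} $\theta(G)$ of a non-bipartite graph $G$ is the
supremum of the ratios $\frac ab<og(G)$ with $\chi(G^{a/b})\le\chi(G)$. The
graph $G$ is {\it colorful} if, for each proper coloring with $\chi(G)$
colors, there is a non-empty induced subgraph $Y$ in which every closed
neighborhood contains all the colors.
\end{defin}

\begin{cor}[\cite{HT}]
A colorful graph that is not bipartite has power thickness~$1$.
\end{cor}
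\begin{proof}
Let $G$ be such a graph and $m=\chi(G)\ge3$. Plainly $\theta(G)\ge1$. Suppose
that $f:G^{a/b}\lra K_m$ with $a>b$. For $X=G^{1/b}$ we have
$G\subseteq X^b\subseteq X^{b+2}\subseteq G^{a/b}$, so $f$ colors $G$. Let $Y$
be the subgraph given by the definition. Then $f|_Y$ is frozen, and each
vertex of $Y$ has two neighbors in $Y$ with different colors. This contradicts
Lemma~\ref{recolor} with $k=b$.
\end{proof}

\section{Circular Coloring}
For $p\ge2q$, the graph $K_{p/q}$ has vertex set $\mathbb Z_p$, two vertices
being adjacent when their difference lies in $\{q,\ldots,p-q\}$. The {\it
circular chromatic number} $\chi_c(G)$ is the least $\frac pq$ with
$G\lra K_{p/q}$. We use the standard facts that $G\lra K_{p/q}$ exactly when
$\chi_c(G)\le\frac pq$, and that $2<\chi_c(G)\le\chi(G)$ for non-bipartite $G$
\cite{BH,VI}.

The following lemma is known; in \cite{HH} it comes from the theory of helical
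graphs. We prove it with a potential function, in the manner of Minty
\cite{MI}.

\begin{lem}\label{cycle}
For every graph $X$, we have $X^a\lra K_3$ exactly when $X\lra C_{3a}$.
\end{lem}
\begin{proof}
If $X\lra C_{3a}$, then $X^a\lra C_{3a}^a=K_3^{a/a}\lra K_3$ by
Lemma~\ref{cancel}.

Conversely, let $f$ properly color $X^a$ with the elements of $\mathbb Z_3$.
Give a step from $x$ to $y$ in $X$ the sign $\varepsilon(x,y)=\pm1$ that is
congruent to $f(y)-f(x)$, and the even weight $1+a\varepsilon(x,y)$. Along a
walk of length $a$, the running sum of the signs never reaches $-3$, for that
would be a return to the first color after an odd number of steps. The total
is odd, hence at least $-1$, so the walk has non-negative weight. Cutting
longer walks into pieces of length $a$ shows that the weights of all walks are
bounded below.

Let $\pi(x)$ be the least weight of a walk ending at $x$. Crossing an edge
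$xy$ in each direction gives $|\pi(y)-\pi(x)-a\varepsilon(x,y)|\le1$, and the
left side is odd. Hence $x\mapsto\pi(x)-af(x)\pmod{3a}$ is a homomorphism to
$C_{3a}$.
\end{proof}

\begin{thm}[\cite{HT}; see also \cite{HT2}]\label{circ}
Let $G$ be non-bipartite and put $h(x)=\frac{x}{3(x-2)}$. Then
$\chi(G^{a/b})=3$ exactly when $\frac ab\le h(\chi_c(G))$.
\end{thm}
\begin{proof}
The graph $G^{a/b}$ is not bipartite. By Lemma~\ref{cycle} and (\ref{adj}), it
is $3$-colorable exactly when $G\lra C_{3a}^b$. If $b\ge3a$, this target has a
loop and $\frac ab\le\frac13<h(\chi_c(G))$, so both conditions hold. If
$b<3a$, represent $C_{3a}$ on $\mathbb Z_{3a}$ with steps $\frac{3a\pm1}2$.
The sums of $b$ steps are the residues $\frac{3a-b}2,\ldots,\frac{3a+b}2$, so
$C_{3a}^b$ is $K_{p/q}$ with $p=3a$ and $q=\frac{3a-b}2$. The condition becomes
$\chi_c(G)\le\frac{6a}{3a-b}$, which rearranges to the stated one.
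\end{proof}

This contains all three assertions of \cite[Theorem 5]{HT}. Indeed, $h$ is
strictly decreasing on $(2,\infty)$ and the ratios $\frac ab$ are dense in
$(0,\infty)$. So every exponent up to $h(\chi(G))$ gives a $3$-chromatic
power, and some larger exponent does so exactly when $\chi_c(G)\ne\chi(G)$.
Moreover, $h(\frac{2n+1}{n-t})=\frac{2n+1}{3(2t+1)}$, and the numbers
$\frac{2n+1}{n-t}$ with $n>t>0$ are dense in $(2,\infty)$. Therefore
$\chi_c(G)$ is the infimum of those for which
$\chi(G^{\frac{2n+1}{3(2t+1)}})=3$.

\section{Concluding Remarks}
Lemmas~\ref{cancel} and~\ref{recolor} hold for infinite graphs as well.
Finiteness enters the proof of Theorem~\ref{main} only through the minimal
subgraph $Y$, and it cannot be dropped. If $G$ is the countably infinite
complete graph, then $G^{5/3}$ is countable and loopless, so $G^{5/3}\lra G$.

The proof of Theorem~\ref{frac} gives no estimate for the increase, which
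suggests the following question.

\begin{qu}
Given an odd $k$ and a real number $t>2$, what is the supremum of
$\chi_f(X^k)$ over the graphs $X$ with $og(X)>k+2$ and
$\chi_f(X^{k+2})\le t$?
\end{qu}

\end{document}
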